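\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}

\title{The Exact Detection Boundary for a Change-Point\\ in Dynamic Networks with Missing Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test for a change, measured in spectral norm, in a sequence of $T$ partially observed random graphs on $n$ vertices whose expected observed degrees are at most $\omega=o(n)$. Enikeeva and Klopp found the minimax detection boundary up to constants when $\omega\gtrsim\log^{2+\delta}n$ and $\log T\le n$. We determine it with its exact constant, also at and below logarithmic degrees. Suppose that $\omega\to\infty$, $T\omega^2\gg\log n$, and the change is at distance at least $r\to\infty$ from the ends of the sample. Then the boundary is asymptotic to $\omega x/(2\sqrt{LT})$, where $L=\log(n\log_2(T/r))$ and $x-\log(1+x)=2L/\omega$. We also treat bounded $r$, unless $\omega\asymp\log n$, and bounded degrees. In the setting of Enikeeva and Klopp the boundary is $(2-1/T)\sqrt{\omega/T}$ for $T\ge3$, and it drops to $\sqrt{\omega/T}$ when the two extreme locations are excluded. The optimal tests run in polynomial time.
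\end{abstract}

\section{Introduction}
Communication, transport and social networks are recorded repeatedly, and one often wants to know whether their connection pattern has changed. Such networks are sparse, and missing links make the observed graphs sparser still. The observed degrees may well be logarithmic in the size of the network, or smaller. In this paper we compute, to first order, the smallest change that can be detected.

\subsection{Contributions and comparison with previous results}
Let $\omega$ bound the expected observed degrees, and let $\cR^*$ be the minimax detection boundary defined in Section~\ref{sec:problem}. Enikeeva and Klopp \cite{EK} proved that $\sqrt T\cR^*\asymp\sqrt\omega$ if $\omega\gtrsim\log^{2+\delta}n$ and $\log T\le n$. Their Matrix CUSUM test gives the constants $4\sqrt2$ for a known location and $4\sqrt6$ for an unknown one. Ghoshdastidar et al.\ \cite{GGCL} had obtained rates for the two-sample problem. Frobenius separation is studied in \cite{WYR}, and sparse changes of low-rank networks in \cite{FLLS}. These results hold up to constants or logarithms. For Gaussian vectors, the role of $\log\log T$ was identified in \cite{LGS}, and sharp transitions are studied in \cite{XG}.

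Put $h(y)=y-\log(1+y)$ and $a(y)=y^2/h(y)$ for $y>-1$, with $a(0)=2$. Our answer is expressed through
\begin{equation}\label{eq:theta}
\vartheta(\omega,L)=\frac{\omega x}{2\sqrt L}=\sqrt{\frac{\omega a(x)}2},\qquad\text{where } x>0 \text{ solves } h(x)=\frac{2L}\omega .
\end{equation}
Since $h(x)\le x\wedge (x^2/2)$ and $h(2u+2u^2)\ge2u^2$ for $x,u\ge0$, we have
\begin{equation}\label{eq:sandwich}
\sqrt{\omega\vee L}\le\vartheta(\omega,L)\le\sqrt\omega+\sqrt L .
\end{equation}
We show that $\sqrt T\cR^*\sim\vartheta(\omega,L)$, where $L$ is essentially $\log n+\log\log T$, whatever the ratio $\omega/L$. We also find the larger constant caused by the two extreme locations, and the constant for bounded degrees.

Our test corrects the diagonal of the CUSUM matrix in the manner of the Bethe Hessian \cite{SKZ}. For $\omega\gg L$ the value $\sqrt\omega$ is the Baik--Ben Arous--P\'ech\'e threshold; see \cite{BCSH} for inhomogeneous noise and low-rank signals. The main difficulty is the range $\omega\asymp L$. It requires the exact worst-case tail exponent of the corrected top eigenvalue over all variance profiles $P_{ij}(1-P_{ij})$ with $\sum_jP_{ij}\le\omega$. We prove that disjoint cliques of a particular density are extremal (Proposition~\ref{prop:gauss}). The closest result is the extremum principle of Brailovskaya and van Handel \cite{BrH}. It constrains the row sums and the largest variance separately, which loses a constant here. The large deviation principle of \cite{DGH} concerns a fixed dense profile. To pass from Bernoulli to Gaussian entries we use Stahl's theorem \cite{St}, an idea due to Tropp \cite{Tr}.

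Section~\ref{sec:model} describes the model and Section~\ref{sec:problem} states the results. The proofs are in the appendices.

\subsection{Notation}
We write $\|M\|$ for the operator norm, $\|M\|_{1,\infty}=\max_j\sum_i|M_{ij}|$, $\odot$ for the entrywise product and $\preceq$ for the semidefinite order. A scalar added to a matrix stands for a multiple of the identity. Independence of the entries of a symmetric matrix refers to those above the diagonal. Limits are taken as $n\to\infty$, and all parameters may depend on $n$ unless they are called fixed. We obtain uniform statements by considering arbitrary sequences of parameters, and we pass to subsequences freely. The constants $c,C>0$ may change from line to line.

\section{Dynamic networks with missing links}\label{sec:model}
We use the model of \cite{EK}. At time $t\le T$ the edge $ij$ is present with probability $\Theta^t_{ij}$ and is sampled with an unknown probability $\Pi_{ij}$, everything being independent. The observed adjacency matrices $Y^t$ therefore have independent Bernoulli entries with means $\Pi\odot\Theta^t$. These means are assumed to lie in
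\[
\mathcal M_n(\omega)=\{P\in[0,1]^{n\times n}:\ P=P^\top,\ P_{ii}=0,\ \|P\|_{1,\infty}\le\omega\}.
\]
As in \cite{EK}, errors are maximized over both $\Theta$ and $\Pi$, so every element of $\mathcal M_n(\omega)$ can occur.

\section{Change-point detection problem}\label{sec:problem}
\subsection{Minimax testing}
Let $\E Y^t=P$ for $t\le\tau$ and $\E Y^t=Q$ for $t>\tau$, with $P,Q\in\mathcal M_n(\omega)$. Thus $Q-P=\Pi\odot\Delta\Theta$, where $\Delta\Theta$ is the jump. We test
\[
\mathrm H_0:\ P=Q\qquad\text{against}\qquad \mathrm H_1:\ \sqrt{\tfrac\tau T\bigl(1-\tfrac\tau T\bigr)}\,\|P-Q\|\ge\cR\ \text{ for some }\tau\in\cD .
\]
Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. The detection boundary $\cR^*$ is the infimum of the $\cR$ for which some test has maximal type I and type II errors at most $\alpha$ and $\beta$. We consider two problems.
\begin{itemize}
\item[(P1)] $\cD=\{\tau\}$. We put $r=\tau\wedge(T-\tau)$ and $L=\log n$.
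\item[(P2)] $\cD=\{r,\dots,T-r\}$ with $1\le r\le T/2$. We put $L=\log(n\log_2(T/r))$.
\end{itemize}
The unknown-location problem of \cite{EK} is (P2) with $r=1$. Let $c_2=2$, let $c_T=2-1/T$ for $T\ge3$, and set
\[
\mathcal B=\vartheta(\omega,L)\ \text{ if } r\ge2,\qquad \mathcal B=\vartheta(\omega,L)\vee c_T\sqrt\omega\ \text{ if } r=1 .
\]
The following condition excludes only the case where $r$ is bounded and, at the same time, $\omega\asymp\log n$:
\begin{equation}\label{eq:A}
r+\frac\omega{\log n}+\frac{\log n}\omega\to\infty .
\end{equation}

\subsection{Corrected Matrix CUSUM statistic}
The Matrix CUSUM process is
\[
Z(t)=\sqrt{\frac{t(T-t)}T}\Bigl(\frac1t\sum_{s\le t}Y^s-\frac1{T-t}\sum_{s>t}Y^s\Bigr)=\sum_s w_s(t)Y^s .
\]
Its weights satisfy $\sum_sw_s(t)=0$, $\|w(t)\|_2=1$ and $\|w(t)\|_\infty^2\le1/(t\wedge(T-t))$. Let $D(t)\preceq\omega$ be the diagonal matrix with entries $\sum_j\operatorname{Var}Z_{ij}(t)$.

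To estimate $D(t)$, split an interval $I$ of times into $\lfloor|I|/2\rfloor$ disjoint pairs $(s,s+1)$. Let $V(I)$ be the diagonal matrix whose $i$th entry is the average of $\frac12\sum_j(Y^s_{ij}-Y^{s+1}_{ij})^2$ over these pairs. Put
\[
\widehat D(t)=\tfrac{T-t}T\,V([1,t])+\tfrac tT\,V([t+1,T]),\qquad 2\le t\le T-2 .
\]
For $T\ge3$ put $\widehat D(1)=V([2,T])$ and $\widehat D(T-1)=V([1,T-1])$. For $T=2$ put $\widehat D(1)=V([1,2])$. Under $\mathrm H_0$ we have $\E\widehat D(t)=D(t)$.

In (P1) let $\cT=\{\tau\}$. In (P2) let $t_0=r$ and $t_{i+1}=\lfloor(1+1/L)t_i\rfloor+1$, and let $\cT$ consist of the $t_i\le T/2$ and their reflections $T-t_i$. In both cases $n|\cT|=O(Le^L)$. Let $L_t=\log n$ if $t\wedge(T-t)\le\log n$, and $L_t=L$ otherwise. For a fixed $\eps\in(0,1/2)$ define
\[
\theta_t=(1+\eps)\vartheta(\omega,L_t),\qquad M_\pm(t)=1+\widehat D(t)/\theta_t^2\mp Z(t)/\theta_t .
\]
The test $\psi_\eps$ accepts $\mathrm H_0$ if and only if, for both signs,
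\begin{equation}\label{eq:test}
M_\pm(t)\succeq\eps^2/4\ \text{ for all }t\in\cT,\qquad \min_j\bigl(M_\pm(t)^{-1}\bigr)_{jj}\ge1-\eps\ \text{ for all }t\in\cT\cap\{1,T-1\}.
\end{equation}
Like the test of \cite{EK}, it uses $\omega$ but not $\Pi$.

\subsection{Detection at a given location}
\begin{theorem}\label{th:P1}
In problem (P1), let $\omega\to\infty$, $\omega=o(n)$ and $r\omega^2/\log n\to\infty$, and assume \eqref{eq:A}. Then $\sqrt T\cR^*=(1+o(1))\mathcal B$. Both errors of $\psi_\eps$ tend to zero if $\sqrt T\cR\ge(1+4\eps)\mathcal B$.
\end{theorem}
Some condition on $r\omega^2$ is needed. Indeed $\|P-Q\|\le2\omega$, so no change of size $\mathcal B/\sqrt T$ exists when $r\omega^2=o(\log n)$.

\subsection{Detection at an unknown location}
\begin{theorem}\label{th:P2}
In problem (P2), let $\omega\to\infty$, $\omega=o(n)$ and $T\omega^2/\log n\to\infty$, and assume \eqref{eq:A}. Then $\sqrt T\cR^*=(1+o(1))\mathcal B$. Both errors of $\psi_\eps$ tend to zero if $\sqrt T\cR\ge(1+4\eps)\mathcal B$.
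\end{theorem}
For example, if $\omega\sim L$ and $r\to\infty$, then $\cR^*\approx1.753\sqrt{\omega/T}$. If $L\ll\omega\ll n$, which covers the sparse networks treated in \cite{EK}, then
\[
\cR^*\sim c_T\sqrt{\omega/T}\ \text{ for } r=1,\qquad \cR^*\sim\sqrt{\omega/T}\ \text{ for } r\ge2 .
\]
The extreme locations are harder because the noise in a single graph cannot be told apart from a change in its mean.

\begin{remark}
The lower bound in Theorem 2 of the arXiv version of \cite{EK} has a constant larger than $1$ when $\alpha+\beta<0.59$, which conflicts with Theorem~\ref{th:P1}. Its proof applies a bound on $\E e^{\mu\zeta^\top A\zeta}$ to $A=\mathbf 1\mathbf 1^\top-\mathrm{id}$ without the required restriction on $\mu\|A\|$. Only the constant is affected.
\end{remark}

\subsection{Bounded degrees}
Let $p_k=\frac12\wedge\frac\omega{k-1}$ and $\Sigma(\omega)=\max_{k\ge2}(1-1/k)p_k(1-p_k)$, the maximum being over integers. A maximizer satisfies $k\asymp1+\omega$ and $p_k\asymp1\wedge\omega$. Also $4\Sigma(\omega)\to1$ as $\omega\to\infty$.
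\begin{theorem}\label{th:bounded}
In (P1) or (P2), let $\omega=O(1)$ and $r\omega/L\to\infty$. Then $\sqrt T\cR^*=(2+o(1))\sqrt{\Sigma(\omega)L}$. This is attained by thresholding $\max_{t\in\cT}\|Z(t)\|$.
\end{theorem}

\begin{remark}\label{rem:open}
The lower bounds of Theorems~\ref{th:P1} and \ref{th:P2} do not use \eqref{eq:A}. The condition cannot simply be dropped from the upper bounds: for $\cD=\{1\}$ and $\omega\asymp\log n$ we prove that $\liminf\sqrt T\cR^*/\mathcal B>1$. We do not know the exact constant when $r$ is bounded and $\omega\asymp\log n$.
\end{remark}

\appendix
\section{Upper bound results}
The random matrix results used in this appendix are proved in Appendix~\ref{app:aux}.

\subsection{Growing degrees}
\begin{lemma}\label{lem:null}
Let $L'\ge\log n$ and suppose that $(t\wedge(T-t))+\omega/L'+L'/\omega\to\infty$. Put $\vartheta=\vartheta(\omega,L')$. For each fixed $\delta>0$ there is $c>0$ such that, for large $n$, each of the following holds with probability at least $1-ne^{-(1+c)L'}$:
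\begin{itemize}
\item[(a)] under either hypothesis, $\|\widehat D(t)-\E\widehat D(t)\|\le\delta\vartheta^2$;
\item[(b)] under $\mathrm H_0$, $\pm Z(t)\preceq(1+\delta)\vartheta+D(t)/\vartheta$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Each $\widehat D_{ii}(t)$ has mean at most $\omega$. It is a sum of independent terms in $[0,2/t']$, where $t'=t\wedge(T-t)$. By Bennett's inequality, a deviation of size $u=\delta(\omega\vee L')$ has probability at most $2\exp\{-\frac14t'u\log(1+u/\omega)\}$. By assumption $t'u\log(1+u/\omega)/L'\to\infty$.

(b) Let $\kappa=\sqrt{1+\delta}$ and assume that $\omega/L'\to\rho\in[0,\infty]$. Choose $\gamma\le1$ and $\omega_1\ge\gamma^2\omega$ as follows.
\begin{itemize}
\item If $0<\rho<\infty$, take $\gamma=1$, $\omega_1=\omega$ and $\rho_1=\rho$.
\item If $\rho=0$, take $\gamma=1$ and $\omega_1=\rho_1L'$ with $\rho_1$ fixed and small.
\item If $\rho=\infty$, take $\omega_1=\gamma^2\omega=\rho_1L'$ with $\rho_1$ fixed and large.
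\end{itemize}
By \eqref{eq:sandwich} we can arrange that $\vartheta(\omega_1,L')\le\sqrt\kappa\,\gamma\vartheta$. Define $x$ by $\rho_1h(x)=2\sqrt\kappa$ and put $\theta=\sqrt{\omega_1a(x)/2}$. In \eqref{eq:theta} the ratio $\vartheta^2/L=(x/h(x))^2$ decreases in $L$. Hence $\theta\le(\kappa^{1/4}+o(1))\vartheta(\omega_1,L')\le\kappa\gamma\vartheta$.

The variances of $\gamma Z(t)$ are at most $P'_{ij}(1-P'_{ij})$, where $P'=\gamma^2P\in\mathcal M_n(\omega_1)$. By Lemma~\ref{lem:mgf}, the entries of $\pm\gamma Z(t)/\kappa$ satisfy \eqref{eq:mix} with $\|\pi\|_{1,\infty}=o(\omega_1)$. Indeed, either $\gamma\|w(t)\|_\infty\to0$, or $\rho=0$ and $\omega=o(\omega_1)$. Proposition~\ref{prop:transfer} now shows that, outside an event of probability $ne^{-(\sqrt\kappa-o(1))L'}$,
\[
\pm\gamma Z(t)/\kappa\preceq\theta+\gamma^2D(t)/\theta\preceq\kappa\gamma\vartheta+\gamma D(t)/(\kappa\vartheta).
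\]
The second inequality uses $\gamma^2D(t)\preceq\theta^2$.
\end{proof}

\begin{lemma}
Under the assumptions of Theorem~\ref{th:P1} or \ref{th:P2}, the type I error of $\psi_\eps$ tends to zero.
\end{lemma}
\begin{proof}
By \eqref{eq:A}, Lemma~\ref{lem:null} applies to each $t\in\cT$ with $L'=L_t$. The failure probabilities sum to $O(n^{-c}\log n+Le^{-cL})=o(1)$. When no failure occurs and $\delta$ is small, we have, with $\vartheta=\vartheta(\omega,L_t)$,
\[
M_\pm(t)\succeq\Bigl(1-\frac\vartheta{\theta_t}\Bigr)\Bigl(1-\frac{D(t)}{\theta_t\vartheta}\Bigr)-2\delta\succeq\frac{\eps^2}{(1+\eps)^2}-2\delta\ge\frac{\eps^2}4 .
\]
The second condition in \eqref{eq:test} is present only if $r=1$. If $\omega=o(\log n)$, then $(M^{-1})_{jj}\ge1/M_{jj}=1-o_\P(1)$ uniformly in $j$, by Lemma~\ref{lem:null}(a). If $\omega\gg\log n$, replace $\widehat D(t)$ by $D(t)$, which changes $M_\pm(t)$ by $o_\P(1)$ in norm. Then apply Lemma~\ref{lem:dyson}(a) and (c) with a union bound over $j$.
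\end{proof}

\begin{lemma}\label{lem:II}
Under the same assumptions, the type II error of $\psi_\eps$ tends to zero if $\sqrt T\cR\ge(1+4\eps)\mathcal B$.
\end{lemma}
\begin{proof}
Let $\tau\le T/2$; the other case is symmetric. Choose $t\in\cT$ with $t\le\tau\le(1+1/L)t$. Then
\begin{equation}\label{eq:signal}
\|\E Z(t)\|=\sqrt{\frac{t(T-\tau)}{\tau(T-t)}}\,\|\E Z(\tau)\|\ge(1-1/L)\sqrt T\cR .
\end{equation}
Choose the sign so that $\Delta=\pm\E Z(t)$ satisfies $\lambda_{\max}(\Delta)=\|\Delta\|$. Write $\theta=\theta_t$ and $M=1+\E\widehat D(t)/\theta^2\mp Z(t)/\theta$. By Lemma~\ref{lem:null}(a), $\|M-M_\pm(t)\|=o_\P(1)$. Suppose that the acceptance probability stays bounded away from zero. Then Lemma~\ref{lem:dyson} applies to $M$.

Let $t\ge2$. At most a fraction $1/L$ of the times in $[t+1,T]$ precede the change, so $\|\E\widehat D(t)-D(t)\|=O(\omega/L)$. We may therefore replace $\E\widehat D(t)$ by $D(t)$. Lemma~\ref{lem:dyson}(c) gives $\|\Delta\|\le(1+o(1))\theta$, which contradicts \eqref{eq:signal}.

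Let $t=1$, so that $\tau=1$. The second condition in \eqref{eq:test} and Lemma~\ref{lem:dyson}(a) force $g_j\ge1-2\eps$ for all $j$. Lemma~\ref{lem:dyson}(b) then gives
\[
\Delta\preceq\theta+\bigl(\E\widehat D(1)-(1-2\eps)D(1)\bigr)/\theta .
\]
We have $\E\widehat D(1)\preceq\omega$, and $D(1)\succeq\E\widehat D(1)/T$ when $T\ge3$. Hence $\|\Delta\|\le\theta+(c_T-1+2\eps)\omega/\theta$. By \eqref{eq:sandwich} this is at most $(1+3\eps+o(1))\mathcal B$, both for $\omega\gg\log n$ and for $\omega\ll\log n$. This again contradicts \eqref{eq:signal}.
\end{proof}

\subsection{Bounded degrees}
We prove the upper bound of Theorem~\ref{th:bounded}. Under $\mathrm H_0$ let $S_{ij}=P_{ij}(1-P_{ij})$. We claim that $u^\top Su\le\Sigma:=\Sigma(\omega)$ for every probability vector $u$. At a maximizer, $u^\top Su=(Su)_i$, where $u_i$ is the largest coordinate. The vector $u$ is a mixture of uniform laws on sets containing $i$. For the uniform law on such a set of size $k$, concavity gives $(Su)_i\le(1-1/k)p_k(1-p_k)$. This proves the claim.

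Let $t\in\cT$ and $Z=Z(t)$. By \eqref{eq:K} and $r\omega\gg L$, we have $\log\E e^{sZ_{ij}}\le(1+o(1))S_{ij}s^2/2$ for $s=O(\sqrt{L/\omega})$. Fix $\delta>0$ and split the entries into three groups.

First take those with $S_{ij}<\delta\omega$. Compare them with Gaussian entries of variance $2S_{ij}$, using \eqref{eq:stahl} and \eqref{eq:BH} with $b=\sqrt{L/(\delta\omega)}$. They form a matrix of norm at most $C\sqrt{\delta\omega L}$ outside an event of probability $2e^{-2L}$.

The other pairs form a graph of degree at most $1/\delta$. Its entries with $|Z_{ij}|\le\delta^2\sqrt{\omega L}$ contribute at most $\delta\sqrt{\omega L}$ to the norm.

Each edge of this graph exceeds that level with probability at most $2e^{-\delta^4L/3}$. So, outside an event of probability $ne^{-2L}$, the remaining edges form components of bounded size. The graph has $O(n)$ connected subgraphs $F$ of bounded size. For each of them and each unit vector $v$, the claim shows that $v^\top Z_Fv$ has variance at most $2\Sigma$, where $Z_F$ keeps the entries in $F$. Since $\Sigma\asymp\omega$, Chernoff's bound and a finite net give
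\[
\P\bigl\{\|Z_F\|>2(1+\delta)\sqrt{\Sigma L}\bigr\}\le e^{-(1+\delta)L}.
\]
Sum over $F$ and $t$, and let $\delta\to0$. We obtain $\max_{\cT}\|Z(t)\|\le(2+o_\P(1))\sqrt{\Sigma L}$.

Under $\mathrm H_1$, take $t$ as in \eqref{eq:signal} and a unit vector $v$ with $|v^\top\E Z(t)v|=\|\E Z(t)\|$. Then $v^\top Z(t)v$ has variance $O(\omega)=o(\Sigma L)$, and Chebyshev's inequality finishes the proof. \qed

\section{Lower bound results}
It suffices to find priors that are concentrated on $\mathrm H_1$ with probability $1-o(1)$ and whose mixtures approach one null law in total variation. Fix a small $\eps>0$.

\subsection{Lower bound at arbitrary locations}
\paragraph{Step 1. Choice of priors.}
The null matrix $P_0$ equals $p$ on $\lfloor n/k\rfloor$ disjoint cliques of size $k$ and vanishes elsewhere. Put $\sigma^2=p(1-p)$ and
\[
F(s)=\tfrac14(s-1/s)-\tfrac12\log s .
\]
Let $\Delta$ be the off-diagonal part of $\theta vv^\top$, placed on a uniformly chosen clique. We use three choices of the parameters and of the unit vector $v\in\mathbb R^k$.
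\begin{itemize}
\item[(i)] If $\omega\to\infty$, fix $p,s\in(0,1)$. Take $k=\lfloor(1-\eps)\omega/p\rfloor$, $\theta^2=sk\sigma^2$, and $v$ uniform on $\{\pm k^{-1/2}\}^k$.
\item[(ii)] If $\omega/L\to\rho\in(0,\infty)$, fix $s>1$ with $p:=\rho F(s)<1$. Take $k$ and $\theta$ as in (i), and $v$ uniform on the sphere conditioned on $\|v\|_\infty\le k^{-1/2}\log k$.
\item[(iii)] If $\omega=o(L)$, let $k$ attain $\Sigma(\omega)$. Take $p=(1-\eps)p_k$, $v=k^{-1/2}\mathbf 1$, and $\theta^2(1-1/k)=4(1-\eps)\sigma^2L$.
\end{itemize}

We use a single location in case (i), in problem (P1), and when $\log_2(T/r)\le L$. In (P2) this location is $\tau=\lfloor T/2\rfloor$. We put $w=w(\tau)$ and $\E Y^t=P_0+w_t\Delta$. Then $\E Z(\tau)=\Delta$.

Otherwise we randomize over scales, as in \cite{LGS}. Let $R=\lceil L^2\rceil$ and $\tau_j=rR^j$, and choose $j\ge1$ uniformly among those with $\tau_j\le T/R$. Put $\E Y^t=P_0+\Delta/\sqrt{\tau_j-\tau_{j-1}}$ for $t\le\tau_j$, and $\E Y^t=P_0$ afterwards. Then $\E Z(\tau_j)=(1+o(1))\Delta$. Let $w$ be the normalized indicator of $(\tau_{j-1},\tau_j]$.

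In all cases the perturbation of each entry is $o(p)$, so the means belong to $\mathcal M_n(\omega)$. In (i) and (ii) this holds because $\theta\|v\|_\infty^2\to0$. In (iii) it amounts to $\|w\|_\infty^2L=o(\omega\vee\omega^2)$, which follows from the hypotheses of the theorems. In the second construction, the perturbation at times $t\le\tau_{j-1}$ has Kullback--Leibler divergence $O(\theta^2/(\sigma^2R))=O(L/R)=o(1)$. We may therefore analyse the law with means $P_0+w_t\Delta$ in both constructions.

The likelihood ratio of the mixture is now an average $N^{-1}\sum_c\Lambda_c$ over pairs $c$ of a clique and a time window. The $\Lambda_c$ are independent under the null. We have $N\to\infty$. In (ii) and (iii), $k=O(L)$ and hence $\log N=(1+o(1))L$. Let $\P_c$ be the law with density $\Lambda_c$. It suffices to show that, uniformly in $c$,
\begin{equation}\label{eq:trunc}
\P_c\{\Lambda_c>\delta N\}\to0\qquad\text{for each fixed }\delta>0 .
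\end{equation}
Indeed, $N^{-1}\sum_c\Lambda_c\mathbf 1\{\Lambda_c\le\delta N\}$ then has null mean $1-o(1)$ and variance at most $\delta$, so the likelihood ratio tends to $1$ in $L^1$. On the chosen clique,
\[
\Lambda_c=\E_v\prod_{i<j,\,t}(1+\xi_{ijt}),\qquad \xi_{ijt}=\theta w_tv_iv_j(Y^t_{ij}-p)/\sigma^2 .
\]

\paragraph{Step 2. Cases (i) and (iii).}
In case (i) we use the second moment computation for spiked models \cite{PWBM}. With $v'$ an independent copy of $v$,
\[
\E_0\Lambda_c^2\le\E\exp\bigl(\tfrac12sk\langle v,v'\rangle^2\bigr)\le(1-s)^{-1/2}.
\]
In case (iii), $\log\Lambda_c$ has $\P_c$-mean $(1+o(1))\sum_{i<j}\Delta_{ij}^2/(2\sigma^2)=(1-\eps+o(1))L$ and variance $O(L)$. So \eqref{eq:trunc} holds in both cases.

\paragraph{Step 3. Case (ii).}
Work under $\P_c$, given the planted vector $v_*$. The variables $U_{ij}=\sum_tw_t^2(Y^t_{ij}-p)^2\in[0,1]$, $i<j$, are independent with means $\sigma^2+o(1)$. Hence the symmetric matrix $U$ satisfies $\|U-\E U\|=O_\P(\sqrt k)$. As $\sum_iv_i^4\le k^{-1}\log^2k$, we get $\sum_{i\ne j}v_i^2v_j^2U_{ij}=\sigma^2+o_\P(1)$ uniformly on the support of the prior. Let $X=\sum_tw_t(Y^t-P_0)/(\sigma\sqrt k)$, restricted to the clique. Expanding $\log(1+\xi_{ijt})$ to second order gives
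\[
\log\Lambda_c\le\log\E_v\exp\bigl(\tfrac12k\sqrt s\,v^\top Xv\bigr)-\tfrac14sk+o_\P(k),
\]
where $v$ may now be taken uniform on the whole sphere.

Rescale the centered entries of $X$ to variance exactly $1/k$ and add a Gaussian diagonal. This shows that $X=H+\sqrt s\,v_*v_*^\top+o_\P(1)$ in norm, where $H$ is a Wigner matrix with uniformly sub-Gaussian normalized entries. Its empirical spectral law tends to the semicircle law, and $\lambda_{\max}(X)\to\sqrt s+1/\sqrt s$ in probability \cite[Theorem 2.7]{KY}.

We bound the spherical integral, whose asymptotics are those of \cite{GM}. Fix $\mu>\sqrt s+1/\sqrt s$ and let $A=\sqrt s(\mu-X)$, which is positive definite with probability $1-o(1)$. Since $\log u\le u-1$,
\[
\E_v\exp\bigl\{-\tfrac k2(v^\top Av-1)\bigr\}\le\E_v(v^\top Av)^{-k/2}=(\det A)^{-1/2}.
\]
The logarithmic potential of the semicircle law at $\sqrt s+1/\sqrt s$ is $\frac12\log s+\frac1{2s}$. Letting $\mu$ decrease to this point, we obtain
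\[
\log\Lambda_c\le kF(s)+o_\P(k)=(1-\eps+o_\P(1))L ,
\]
which proves \eqref{eq:trunc}.

\paragraph{Step 4. Size of the change.}
In (i) and (ii), $\|\Delta\|^2\sim(1-\eps)s(1-p)\omega$. If $\omega\gg L$, use (i) and let $s\uparrow1$ and $p\downarrow0$. If $\omega/L\to\rho\in(0,\infty)$, use (ii) with $s=1+x$, where $\rho h(x)=2$. Since $F(1+x)=h(x)/2-x^2/(4s)$, we get $s(1-p)=a(x)/2$. If $\omega=o(L)$, case (iii) gives $\|\Delta\|^2\ge4(1-\eps)^2\Sigma(\omega)L$. Letting $\eps\to0$ proves the lower bound of Theorem~\ref{th:bounded}, and the bound $\sqrt T\cR^*\ge(1-o(1))\vartheta(\omega,L)$ in Theorems~\ref{th:P1} and \ref{th:P2}. \qed

\subsection{Lower bound at the extreme locations}
Take $\cD=\{1\}$ and draw $(P,Q)$ from prior (i) or (ii). Fix $\gamma>0$ with $\gamma^2<1\wedge s$. On the chosen clique replace $P$ by $P'=(1-\gamma)P+\gamma A$, where $A$ is a random graph with independent edges and mean $P$. If $T=2$, modify $Q$ independently in the same way; otherwise put $Q'=Q$. Each modified matrix generates only one observation, so the mixture law of the data is unchanged. A similar device is used in \cite{GGCL} for Frobenius separation. Since $k\asymp\omega\to\infty$, we have $P',Q'\in\mathcal M_n(\omega)$ with probability $1-o(1)$.

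On the clique, $\sqrt{1-1/T}\,(P'-Q')=\Delta+W$. Here $W$ is centered and its diagonal matrix of row variances is $D=(1+o(1))\gamma^2(c_T-1)k\sigma^2$. Let $\theta'=(1-\delta)\theta$ with $\delta$ fixed and small. As $\lambda_{\max}(\Delta)\sim\theta$, Lemma~\ref{lem:dyson}(c) shows that, for every fixed $c>0$,
\[
\P\{1+D/\theta'^2-(\Delta+W)/\theta'\succeq c\}\to0 .
\]
Thus $\|\Delta+W\|\ge\theta'+\min_iD_{ii}/\theta'-o_\P(\theta)$. Letting $\delta,\eps\to0$ and $\gamma^2\uparrow1\wedge s$ gives
\[
\sqrt T\cR^*\ge(1-o(1))\sqrt{\omega(1-p)}\Bigl(\sqrt s+\frac{(c_T-1)(1\wedge s)}{\sqrt s}\Bigr).
\]
In case (i), letting $s\uparrow1$ and $p\downarrow0$ yields $c_T\sqrt\omega$. The location $T-1$ is symmetric, and enlarging $\cD$ can only increase $\cR^*$. This completes the proofs of Theorems~\ref{th:P1} and \ref{th:P2}.

In case (ii), the choice $s=1+x$ exceeds $\vartheta(\omega,\log n)$ by a constant factor. For $s$ close to $1$ the bracket is at least $c_T+(\sqrt s-1)^2/\sqrt s$, while $p=O((s-1)^3)$. This exceeds $c_T\sqrt\omega$ by a constant factor, and Remark~\ref{rem:open} follows. \qed

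\section{Auxiliary results}\label{app:aux}
Call a symmetric matrix $S$ \emph{$\omega$-admissible} if $0\le S_{ij}\le P_{ij}(1-P_{ij})$ for some $P\in\mathcal M_n(\omega)$. Throughout this appendix, $D=\diag(S\mathbf 1)$.

The function $f(y)=1/a(y)=\int_0^1t(1+ty)^{-1}dt$ is decreasing and satisfies $2f'^2\le ff''$ by the Cauchy--Schwarz inequality. Hence $a$ is increasing and concave. Direct computation gives
\begin{equation}\label{eq:a}
a(0)=2,\qquad a'(0)=\frac43,\qquad \frac{ya'(y)}{a(y)}=2-\frac{a(y)}{1+y}.
\end{equation}

\subsection{An extremal tail bound for Gaussian matrices}
\begin{proposition}\label{prop:gauss}
Fix $x>0$, let $\omega\to\infty$ and put $\mu=\sqrt{\omega a(x)/2}$. Let $W$ be symmetric with independent centered Gaussian entries and an $\omega$-admissible variance profile $S$. The expected number of eigenvalues of $W-D/\mu$ in $[\mu,\infty)$ is at most $n\exp\{-\omega h(x)/2+o(\omega)\}$, uniformly in $n$ and $S$.
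\end{proposition}
\begin{proof}
Define
\[
p=\frac{xa'(x)}{2a(x)}\in(0,\tfrac12),\quad L_x=\frac{\omega h(x)}2,\quad u_*=\frac{L_x}p,\quad \ell_*=u_*-L_x,\quad \ell=\lfloor\ell_*\rfloor\asymp\omega .
\]
Let $A=a(x)-xa'(x)\ge2$ and $B=a'(x)^2/4$, and put
\[
\Phi(u)=\tfrac12A\omega u+Bu^2=\mu^2u(1-2p+pu/u_*),\qquad \Gamma=\sup_{y>0}e^{1-y}\,\Phi(\ell_*y)/\ell_* .
\]
The function $\log\Phi$ is concave, $\Phi(u_*)=\mu^2\ell_*$ and $\Phi'(u_*)=\mu^2$. So the supremum is attained at $y=u_*/\ell_*$. Comparing also with $y=1$, we get
\begin{equation}\label{eq:Gamma}
\Gamma=\mu^2e^{-L_x/\ell_*}\ge\omega .
\end{equation}

\paragraph{Step 1. Reduction to a sum over maps.}
A \emph{map} is a connected multigraph with a cyclic order of the half-edges at each vertex and one root half-edge, up to isomorphism. We only consider maps in which all degrees are at least $2$. A \emph{labelling} is any function $\phi$ from the vertices to $\{1,\dots,n\}$. A half-edge carries the label of its vertex. A labelled map with $\mathsf e$ edges and $\mathsf v$ vertices has weight $2^{\mathsf e-\mathsf v}\prod_{\text{edges }uu'}S_{\phi(u)\phi(u')}$. Let $\mathcal Z$ be the total weight of the labelled maps with $\ell$ edges.

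Let $\nu_1,\dots,\nu_{2n}$ be the roots of $\det(\nu^2-\nu W+D)$. They are the eigenvalues of $\left(\begin{smallmatrix}W&-D\\1&0\end{smallmatrix}\right)$. A nonreal root solves $\nu^2-\nu\,z^*Wz+z^*Dz=0$ for a unit vector $z$, so $|\nu|^2\le\omega$. Suppose that $W-D/\mu$ has $m$ eigenvalues in $[\mu,\infty)$. Since $\nu^2-\nu W+D$ is positive definite for large $\nu$, at least $m$ roots, counted with multiplicity, lie in $[\mu,\infty)$. Therefore
\[
m\mu^{2\ell}\le\sum_i\nu_i^{2\ell}+2n\omega^\ell .
\]

View the factors of $\tr W^{2\ell}$ as the sides of a $2\ell$-gon. The power sum $\sum_i\nu_i^{2\ell}$ is obtained by summing over all ways to replace disjoint pairs of adjacent sides by $-D$. By Wick's formula, $\E\tr W^{2\ell}$ is a sum over all gluings of the sides in pairs, with either orientation. A gluing contributes $\sum_\phi\prod S_{\phi(u)\phi(u')}$ over the resulting multigraph. Folding two adjacent sides together produces the factor $D$ and a vertex of degree one, and every such vertex arises in this way. By inclusion--exclusion, $\E\sum_i\nu_i^{2\ell}$ is the sum over gluings without vertices of degree one.

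A gluing, together with a local orientation at each non-root vertex, is determined by a map and a twist sign on each edge. Hence $\E\sum_i\nu_i^{2\ell}\le2\mathcal Z$. By \eqref{eq:Gamma} it remains to prove
\begin{equation}\label{eq:Z}
\mathcal Z\le n\Gamma^\ell e^{o(\omega)} .
\end{equation}

\paragraph{Step 2. Labels in a set of size $O(\omega)$.}
Let $\cC\subset\{1,\dots,n\}$ have $O(\omega)$ elements. We show that, uniformly in $1\le j\le\ell$,
\begin{equation}\label{eq:local}
\text{the maps with $j$ edges and labels in $\cC$ have total weight at most }\Gamma^je^{o(\omega)} .
\end{equation}
In this step $S$ is restricted to $\cC$. Let $y_i+1$, $i\in\cC$, be independent $\chi^2_1$ variables, and let $U=\frac14y^\top Sy$. The $d$th cumulant of $y_i$ is $2^{d-1}(d-1)!$ for $d\ge2$ and zero for $d=1$. By the moment--cumulant formula, $\E U^j$ is a sum over the permutations of $2j$ half-edges without fixed points. The cycles are the vertices, and each permutation contributes $2^{-\mathsf v}\sum_\phi\prod S_{\phi(u)\phi(u')}$. Every map arises from $2^{j-1}(j-1)!$ permutations. So the weight in \eqref{eq:local} is at most $2j\,\E U^j/j!$.

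The tail of $U$ is governed by a scalar inequality. By concavity, $a(z)\le A+2\sqrt Bz$. Thus, for $z>-1$ and $q\in[0,1]$,
\begin{equation}\label{eq:key}
a(z)q(1-q)\le Aq+2\sqrt Bzq-a(z)q^2\le Aq+Bh(z).
\end{equation}
Let $\cY_u=\{z\in(-1,\infty)^{\cC}:\sum_ih(z_i)\le2u\}$. For $z,z'\in\cY_u$ we have $2|z_iz'_k|\le h(z_i)a(z'_k)+h(z'_k)a(z_i)$. By \eqref{eq:key} we also have $\sum_kS_{ik}a(z_k)\le A\omega+2Bu$. Together these give
\begin{equation}\label{eq:bilinear}
|z^\top Sz'|\le4\Phi(u),\qquad z,z'\in\cY_u .
\end{equation}

We now cover the gradients of $U$, in the spirit of \cite{CD}. The Cram\'er transform of $y$ is $\frac12\sum_ih(z_i)$. Hence for every vector $b$,
\[
\P\bigl\{\langle b,y\rangle>\max_{z\in\cY_u}\langle b,z\rangle\bigr\}\le e^{-u}.
\]
Fix $C_1$ and let $u\le C_1\omega$. For a suitable $C_2$, the ball $\mathcal K=\{z:\|z\|_1\le C_2\omega\}$ contains $\cY_u$, and contains $y$ with probability at least $1-e^{-u}$. Any $z\in\mathcal K$ is the mean of a random vertex of $\mathcal K$. Average $\lceil\sqrt\omega\rceil$ independent such vertices and apply Hoeffding's inequality. This shows that $S\mathcal K$ has a net of cardinality $(2|\cC|)^{\lceil\sqrt\omega\rceil}=e^{o(\omega)}$ and sup-norm radius $O(\omega^{3/4}\sqrt{\log\omega})$. Outside an event of probability $e^{-u+o(\omega)}$ we therefore have $y\in\mathcal K$ and
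\[
z^\top Sy\le\max_{z'\in\cY_u}z^\top Sz'+o(\omega^2)\qquad\text{for all }z\in\mathcal K .
\]
Apply this with $z=\pm y$, then with $z\in\pm\cY_u$, and use \eqref{eq:bilinear}. We get $|U|\le\Phi(u)+o(\omega^2)$. As $\Phi'\ge\omega$, it follows that $\P\{|U|>\Phi(u)\}\le e^{-u+o(\omega)}$ for $u\le C_1\omega$.

Since $|U|\le\|y\|_1^2$, we have $\E U^{2j}\le(C\omega^2)^{2j}$ for $j\le\ell$. By the Cauchy--Schwarz inequality, the event $|U|>\Phi(C_1\omega)$ contributes at most $\omega^je^{C\omega-C_1\omega/2+o(\omega)}\le\omega^j$ to $\E|U|^j/j!$ if $C_1$ is large. Its complement contributes at most
\[
e^{o(\omega)}\sup_{u>0}e^{-u}\bigl(e\Phi(u)/j\bigr)^j=e^{o(\omega)}\Bigl(\sup_{z>0}e^{1-z}\Phi(jz)/j\Bigr)^j\le e^{o(\omega)}\Gamma^j,
\]
because $\Phi(jz)/j$ increases in $j$. This proves \eqref{eq:local}.

\paragraph{Step 3. Almost all cycles close inside a few small sets.}
Fix a small $\delta>0$, and then a small $\eps>0$. Call a pair $ik$ \emph{heavy} if $S_{ik}\ge\eps$. Let $\cN(i)$ be the set of heavy neighbours of $i$, so that $|\cN(i)|\le\omega/\eps$, and let $\cN(I)=\bigcup_{i\in I}\cN(i)$.

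Given a labelled map with $\ell$ edges, start from $I=\emptyset$. As long as some $\cN(i)\setminus\cN(I)$ contains the labels of at least $\eps\ell$ half-edges, add the smallest such $i$ to $I$. The final set has $|I|\le2/\eps$ and depends only on the labels of the half-edges.

An edge is \emph{good} if its labels form a heavy pair inside $\cN(I)$. A \emph{cluster} is a component of the subgraph of good edges. It is \emph{large} if its vertices carry at least $\eps\ell$ half-edges of the map. Choose a spanning tree that contains a spanning tree of each cluster. A non-tree edge is \emph{internal} if it is good and lies in a large cluster, and \emph{exceptional} otherwise. Let $b$ be the number of exceptional edges. We show that the labelled maps with $b\ge\delta\ell$ have total weight at most $n\omega^\ell$.

Cut each non-tree edge into two \emph{buds}, one active and one passive. If the edge is heavy but not good, make passive a bud whose label is outside $\cN(I)$. The contour of the resulting plane tree is a word of length $2\ell$ in five letters: down, up, passive, active internal, active exceptional. The word and the labelling determine $I$ and the vertex sets of the clusters. The map is recovered by choosing a partner for each active bud.

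For an internal bud, the sum of $S$ over the possible partners is at most $\ell$. For an exceptional bud with label $i$, either the pair is not heavy, or the partner's label lies in $\cN(i)\setminus\cN(I)$, or the partner lies in the same small cluster. The sum is then at most $2\eps\ell+\eps\ell/4+\eps\ell/4\le3\eps\ell$. Summing the tree edges over labellings gives at most $n\omega^{\mathsf v-1}$. The total weight is thus at most
\[
n\,2^\ell5^{2\ell}(\omega\vee\ell)^\ell(3\eps)^{\delta\ell}\le n\omega^\ell
\]
if $\eps$ is small enough in terms of $\delta$ and $x$.

\paragraph{Step 4. Maps with $b<\delta\ell$.}
A \emph{core} is the nonempty $2$-core of a large cluster, that is, what remains after repeatedly deleting vertices of degree at most one. There are $m\le2/\eps$ cores. They are connected and disjoint, and they contain all internal edges.

The labels of a core lie in $\cN(I')$, where $I'$ consists of the $i\in I$ for which $\cN(i)$ contains one of these labels. We have $|\cN(I')|\le2\omega/\eps^2$. Since the core is connected by heavy edges, $I'$ lies within heavy distance $1+6/\eps$ of any one of its labels. Given that label, there are only $\omega^{O(1)}$ possible sets $I'$. By \eqref{eq:local}, the rooted labelled cores with $j$ edges and a given root label have total weight at most $\Gamma^je^{o(\omega)}$.

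Cut the exceptional edges into buds and contract each core to a node. This leaves a tree. At a core, consider the half-edge through which the tree enters it; at the root node, take the root of the map. Root the core at its last own half-edge at or before this one, in the cyclic order of that vertex. List the core's own half-edges in a canonical order determined by the rooted core, and keep them as buds at the node. After each one, insert the half-edges that follow it at its vertex before the next half-edge of the core.

We obtain a rooted plane tree with buds. Its contour is a word of length $2\ell$ in four letters: down, up, exceptional bud, core bud. The map is determined by this word, the pairing of the exceptional buds, and the rooted cores.

The map has no vertex of degree one, so every leaf of the tree is a core or carries an exceptional bud. Call a node special if it is the root, is a core, carries an exceptional bud, or has tree degree at least three. The tree degrees of the special nodes then sum to $O(b+m+1)$. The letter can change only at a special node, and not between two core buds. So the word has $O(b+m+1)$ changes of letter. For large $\omega$ there are at most $e^{\chi(\delta)\ell}$ such words, where $\chi(\delta)\to0$ as $\delta\to0$. There are at most $(2b)^b\le\omega^b$ pairings.

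Fix the word and the pairing. Let the cores have $\mathsf e_i$ edges and $\mathsf v_i$ vertices. The exponent of $2$ in the weight is $\sum_i(\mathsf e_i-\mathsf v_i)+b+m-1$. Bound the factor $2S$ of each exceptional edge by $1$. Then sum over the labels and the cores, from the leaves to the root. Each of the $\ell-b-\sum_i\mathsf e_i$ tree edges gives at most $\omega$, and each core gives at most $\Gamma^{\mathsf e_i}e^{o(\omega)}$. As $\omega\le\Gamma$ and $m\le2/\eps$, the total over words and pairings is at most $n\Gamma^\ell e^{\chi(\delta)\ell+o(\omega)}$. Letting $\delta\to0$ proves \eqref{eq:Z}.
\end{proof}

\subsection{Comparison of Bernoulli and Gaussian matrices}
We use two published results. Stahl's theorem \cite{St} states that, for symmetric $A$ and $B$, there is a positive measure $\nu$ on $[\lambda_{\min}(B),\lambda_{\max}(B)]$ with $\tr e^{A+\xi B}=\int e^{s\xi}\nu(ds)$ for all real $\xi$. Let $X$ and $X'$ be symmetric with zero diagonal and independent entries, and suppose that $\E e^{sX_{ij}}\le\E e^{sX'_{ij}}$ for $|s|\le b$. Replacing one entry at a time gives, for diagonal $0\preceq R\preceq1$,
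\begin{equation}\label{eq:stahl}
\E\tr e^{A+bRXR}\le\E\tr e^{A+bRX'R}.
\end{equation}
Next, let $W$ be symmetric with independent centered Gaussian entries, whose variances are at most $\sigma_*^2$ and have row sums at most $\sigma^2$. By \cite{BH} and Gaussian concentration, for $b>0$,
\begin{equation}\label{eq:BH}
\E e^{b\|W\|}\le\exp\{Cb(\sigma+\sigma_*\sqrt{\log n})+b^2\sigma_*^2\}.
\end{equation}

\begin{lemma}\label{lem:mgf}
Fix $\kappa>1$. Let $\zeta=\sum_tw_t(Y_t-\E Y_t)$ with independent Bernoulli $Y_t$, $\|w\|_2\le1$ and $\|w\|_\infty\le\eta\le1$. Let $S=\operatorname{Var}\zeta$. Then $X=\zeta/\kappa$ satisfies
\begin{equation}\label{eq:mix}
\E e^{sX}\le(1-\pi)e^{Ss^2/2}+\pi e^{s^2/8}\qquad\text{for all real }s,
\end{equation}
with $\pi=1\wedge c_\eta S$. Here $c_\eta$ is bounded and tends to $0$ as $\eta\to0$.
\end{lemma}
\begin{proof}
Let $K(s)=\log\E e^{s\zeta}$. The formula for the variance of a tilted Bernoulli law gives
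\begin{equation}\label{eq:K}
K''(s)\le\tfrac14\wedge Se^{\eta|s|}.
\end{equation}
This proves \eqref{eq:mix} if $\pi=1$ or $|s|\le(\log\kappa)/\eta$. It also gives $(e^K)''\le S(1+s^2)e^{|s|+s^2/8}$. Integrating twice, we see that the remaining $s$ are covered by
\[
c_\eta=\sup_{|s|\ge(\log\kappa)/\eta}\frac{s^2(1+s^2)e^{|s|+s^2/(8\kappa^2)}}{e^{s^2/8}-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:transfer}
Fix $x>0$, let $\log n=O(\omega)$ and put $\theta=\sqrt{\omega a(x)/2}$. Let $X$ be symmetric with zero diagonal and independent entries satisfying \eqref{eq:mix} with parameters $S_{ij}$ and $\pi_{ij}$. If $S$ is $\omega$-admissible and $\|\pi\|_{1,\infty}=o(\omega)$, then
\[
\P\{X\not\preceq\theta+D/\theta\}\le n\exp\{-\omega h(x)/2+o(\omega)\}.
\]
\end{proposition}
\begin{proof}
For $y\ge0$ put $\mu_y=\sqrt{\omega a(y)/2}$ and $J(y)=\mu_y+\omega/\mu_y$. The ratio $h'(y)/J'(y)$ is proportional to
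\[
\frac{a(y)^{3/2}}{1+y}\cdot\frac y{a(y)-2}\cdot\frac1{a'(y)}.
\]
The last two factors increase by concavity. By \eqref{eq:a}, the logarithmic derivative of the first is $(3+2y-\frac32a(y))/(y(1+y))$, which is nonnegative since $a(y)\le2+4y/3$. So $h$ is a convex function of $J$. With $b=\omega h'(x)/(2J'(x))\asymp\sqrt\omega$ we get
\begin{equation}\label{eq:tangent}
b(J(y)-J(x))-\omega h(y)/2\le-\omega h(x)/2,\qquad y\ge0 .
\end{equation}
Let $R^2=(\theta^2-\omega)(\theta^2-D)^{-1}\preceq1$. Then
\begin{equation}\label{eq:affine}
\mu_y+D/\mu_y\preceq\theta+D/\theta+(J(y)-J(x))R^{-2}.
\end{equation}
Indeed, the left side minus the right side is affine in $D_{ii}$, vanishes at $\omega$, and is nonnegative at $\theta^2>\omega$.

Mark each pair $ij$ independently with probability $\pi_{ij}$. Given the marks, let $W$ be Gaussian with variance $1/4$ on marked pairs and $S_{ij}$ on the others. Put $H=R(W-\theta-D/\theta)R$. By Markov's inequality and \eqref{eq:stahl}, the probability to be bounded is at most $\E\tr e^{bH}$.

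Let $d$ be the maximal degree of the marked graph. If $s\to\infty$ slowly enough, then $\E e^{sd}\le n\exp(e^s\|\pi\|_{1,\infty})=e^{O(\omega)}$. So the event $\mathcal G=\{d\le\omega/\sqrt s\}$ fails with probability smaller than $e^{-C\omega}$ for every fixed $C$. Also, by \eqref{eq:BH},
\begin{equation}\label{eq:crude}
\E(\tr e^{bH})^2\le n^2\,\E e^{C(\omega+d)}=e^{O(\omega)}.
\end{equation}
On $\mathcal G$ the conditional profile of $W$ is $(1+o(1))\omega$-admissible, and its row sums differ from those of $S$ by $o(\omega)$. Fix $y>0$ and combine Proposition~\ref{prop:gauss}, \eqref{eq:affine} and Sylvester's law of inertia. On $\mathcal G$, the expected number of eigenvalues of $H$ above $J(y)-J(x)+o(\sqrt\omega)$ is at most $ne^{-\omega h(y)/2+o(\omega)}$.

Take fixed points $0=y_0<y_1<\dots<y_K$. Consider the event that $\mathcal G$ fails or that $H$ has an eigenvalue above the level given by $y_K$. If $y_K$ is large, this event contributes at most $e^{-\omega h(x)}$ to $\E\tr e^{bH}$, by \eqref{eq:crude} and the Cauchy--Schwarz inequality. Its complement contributes at most
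\[
\sum_{k<K}n\exp\{-\omega h(y_k)/2+b(J(y_{k+1})-J(x))+o(\omega)\}.
\]
Apply \eqref{eq:tangent} and let the mesh tend to zero.
\end{proof}

\subsection{A resolvent lemma}
The next lemma makes no assumption on the rank of the mean. Its proof uses the integration by parts method of \cite{KKP}.
\begin{lemma}\label{lem:dyson}
Let $W=\sum_tw_t(Y^t-\E Y^t)$, where the $Y^t$ are independent random graphs with independent edges and $\|w\|_2\le1$. Let $S$ be its variance profile, and let $\theta\to\infty$ with $D\preceq\theta^2$. Let $M=\bar M-W/\theta$ with $\bar M$ symmetric and deterministic. Suppose that $\P\{M\succeq c_0\}\ge c_0$ for a fixed $c_0>0$. Then there is a deterministic $g\in[0,\infty)^n$ such that the following hold for large $n$.
\begin{itemize}
\item[(a)] For fixed $\delta>0$ and each $j$, we have $M\succeq c_0/2$ and $|(M^{-1})_{jj}-g_j|\le\delta$ with probability at least $1-e^{-c\theta^2}$.
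\item[(b)] $\bar M\succeq\theta^{-2}\diag(Sg)$.
\item[(c)] Suppose that $\bar M=1+D/\theta^2-\Delta/\theta$, where $\Delta$ has zero diagonal, and that $D\preceq\rho\theta^2$ for a fixed $\rho<1$. Then $\min_jg_j\ge1-o(1)$ and $\lambda_{\max}(\Delta)\le(1+o(1))\theta$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\gamma_j=\max_{\|u\|_2\le2/c_0}(2u_j-u^\top Mu)\ge0$ and $g_j=\E\gamma_j$. If $M\succeq c_0/2$, then $\gamma_j=(M^{-1})_{jj}$. Both $-\lambda_{\min}(M)$ and $\gamma_j$ are convex $O(1/\theta)$-Lipschitz functions of independent Bernoulli variables. By Talagrand's inequality \cite{Ta}, each deviates from its mean by more than $\delta$ with probability at most $Ce^{-c\delta^2\theta^2}$. This gives (a), and also $\bar M\succeq\E\lambda_{\min}(M)>0$.

Let $\eta=\theta^{-1/4}$, $G=(M-\mathrm i\eta)^{-1}$ and $\bar G=\operatorname{Re}\E G$. Since $\|G\|\le1/\eta$ always, the same concentration bounds give
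\begin{equation}\label{eq:G}
\E\|G\|^2=O(1),\qquad \max_j\E|G_{jj}-g_j|^2=o(1),\qquad \bar G\succeq-o(1).
\end{equation}
Let $u,v$ be real unit vectors. View $f=(Gv)_j$ as a function of $\xi=w_t(Y^t_{ij}-\E Y^t_{ij})\in[-1,1]$. Then
\[
f'=\theta^{-1}\bigl(G_{jj}(Gv)_i+G_{ij}(Gv)_j\bigr),\qquad |f''|\le2(\theta\eta)^{-2}\bigl(|(Gv)_i|+|(Gv)_j|\bigr).
\]
As $\theta\eta\to\infty$, the last bracket changes by at most a constant factor when $\xi$ varies. Taylor's formula gives $\E\xi f=\E\xi^2\,\{\E f'+O(\E\sup_\xi|f''|)\}$. Multiply by $u_i/\theta$, sum over $i,j,t$, and use $\|S\|\le\theta^2$. We obtain
\[
\theta^{-1}\E\,u^\top WGv=\theta^{-2}\,\E\sum_{i,j}u_iS_{ij}\bigl(G_{jj}(Gv)_i+G_{ij}(Gv)_j\bigr)+O(\theta^{-1}\eta^{-3}).
\]
The terms containing $G_{ij}$ contribute $o(1)$, because $\|S\odot G\|\le\max_i\|S_{i\cdot}\|_2\|G\|\le\theta\|G\|$. By \eqref{eq:G} and the Cauchy--Schwarz inequality, replacing $G_{jj}$ by $g_j$ costs $o(1)$. Put $N=\bar M-\theta^{-2}\diag(Sg)$. Taking the expectation and the real part of $(M-\mathrm i\eta)G=1$, we find
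\[
\|N\bar G-1\|=o(1).
\]
If $Nv=\lambda v$ with $\|v\|_2=1$, then $\lambda\,v^\top\bar Gv=1+o(1)$. We know that $\lambda\ge-C$ and $-o(1)\le v^\top\bar Gv\le C$. Hence $\lambda\ge c$, which proves (b). It also follows that $\|\bar G-N^{-1}\|=o(1)$, so $g_j\ge1/N_{jj}-o(1)$.

In case (c) put $\delta=\max_j(1-g_j)_+$. Then $N_{jj}\le1+\rho\delta$, so $\delta\le\rho\delta+o(1)$ and $\delta=o(1)$. Finally, $0\preceq N\preceq1+\rho\delta-\Delta/\theta$.
\end{proof}

\end{document}
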